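\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\def\Rel{\operatorname{Rel}}
\def\Sep{\operatorname{Sep}}
\def\Cov{\operatorname{Cov}}
\def\vol{\operatorname{vol}}
\def\sys{\operatorname{sys}}
\def\SL{\operatorname{SL}}

\title{Slow Entropy of Real Rel and Horocycle Flows on Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

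\begin{document}
\maketitle

\begin{abstract}
We study orbit growth for real Rel flows and for the horocycle flow on strata of translation surfaces of genus $g$ with $k$ singular points. We show that only $O(T^{4g+k-2})$ real Rel orbits starting in a compact set can be told apart by time $T$. It follows that real Rel flows have zero topological entropy, and zero entropy for every invariant measure, which settles a question left open by Chaika and Weiss. For the horocycle flow we show that the topological slow entropy is exactly $4g+k-2$ on every component of every stratum.
\end{abstract}

\section{Introduction}

A stratum of translation surfaces carries two natural kinds of parabolic flows. The horocycle flow shears a surface horizontally. A real Rel flow moves the singular points horizontally with respect to one another and keeps the absolute periods fixed. Both are rescaled by the Teichm\"uller geodesic flow, and in genus one both are unipotent flows on homogeneous spaces. In higher genus there is an important difference between them. A real Rel orbit may end in finite time with a collision of singular points, and two orbits which pass on opposite sides of a collision may separate at once, however close they were before. So no bound on the derivative controls the complexity of these flows.

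J. Chaika and B. Weiss \cite{CW} proved that real Rel flows have zero entropy with respect to the natural measures on $\SL(2,\R)$-orbit closures. Their argument uses renormalization, and it fails for invariant measures under which the backward geodesic flow diverges almost surely. They left open whether the topological entropy of real Rel flows is zero \cite[Section 1]{CW}. No classification of the invariant measures is available, and the orbits are known to be varied. W. P. Hooper and B. Weiss \cite{HW} found divergent orbits, and C. Ospina \cite{Os} found orbit closures with no affine structure and orbits which equidistribute for a measure whose support they do not meet.

We answer this question in every stratum by bounding the orbit growth of real Rel by an explicit polynomial (Theorems \ref{thm:rel} and \ref{thm:zero}). The degree is linear in the genus, and an example shows that linear growth is necessary. We also find the exact degree of orbit growth for the horocycle flow (Theorem \ref{thm:horo}).

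Such degrees are measured by the slow entropy of A. Katok and J.-P. Thouvenot \cite{KT}. It was computed for quasi-unipotent flows on homogeneous spaces by A. Kanigowski, K. Vinhage and D. Wei \cite{KVW}, and for abelian unipotent actions in \cite{KKVW}. In genus one the exponent of Theorem \ref{thm:horo} is the one given by \cite{KVW}. We use two of their techniques: counting Bowen balls by their volumes, and applying the Remez inequality to orbits which are close for a definite proportion of time. In higher genus, horocycle orbits are known to diverge at most quadratically; see F. Arana-Herrera \cite{AH}. Our treatment of real Rel does not use renormalization. We sort surfaces by the combinatorics of their horizontal separatrices, and count the classes by integer weights, as in Thurston's theory of train tracks \cite{PH} and in the work of J. Birman and C. Series \cite{BS}. The main step, Proposition \ref{prop:edges}, controls the change of marking along an orbit uniformly over each class, regardless of how deep the orbit goes into the cusp.

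\paragraph{Plan of the paper.}
Sections \ref{sec:defs}--\ref{sec:example} contain the definitions, the main theorems and an example. In Section \ref{sec:prelim} we describe charts on strata and a model for real Rel. In Section \ref{sec:rel} we bound the orbit growth of real Rel, and in Section \ref{sec:zero} we deduce that the entropy vanishes. Section \ref{sec:horo} treats the horocycle flow, and Section \ref{sec:computation} contains the computation for the example.

\subsection{The Flows and Their Entropy Invariants}\label{sec:defs}

\subsubsection{Real Rel and Horocycle Flows}

Let $S$ be a closed oriented surface of genus $g\ge1$, and let $\Sigma=\{p_1,\dots,p_k\}\subset S$ with $k\ge 1$. Let $\bar\cH$ be a connected component of a stratum of translation surfaces with labeled singular points $\Sigma$. Marked points are allowed. Let $\cH\subset\bar\cH$ be the locus of area one. Put
\[
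\Lambda=H_1(S,\Sigma;\Z),\qquad V=H^1(S,\Sigma;\R),\qquad V_\Z=H^1(S,\Sigma;\Z),\qquad d=\dim V=2g+k-1 .
\]
The \emph{periods} of a marked surface are the classes $(a,b)\in V\times V$ of $dx$ and $dy$. They are local coordinates on the space of marked surfaces. The area is $\langle a,b\rangle$, where $\langle\cdot,\cdot\rangle$ is the cup product, pulled back from $H^1(S;\R)$. We refer to \cite{BSW} for background.

Let $Z$ be the kernel of $V\to H^1(S;\R)$. An element $z\in Z$ is given by numbers $z_1,\dots,z_k$, up to a common constant, and takes the value $z_j-z_i$ on a path from $p_i$ to $p_j$. We write $|z|\le T$ if the numbers can be chosen in $[-T,T]$. The map $\Rel_z$ is the time-one map of the constant vector field $(z,0)$. It is defined and continuous on an open set. A \emph{real Rel flow} is a partially defined flow $\varphi_t=\Rel_{tz}$. The \emph{horocycle flow} is the action of $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.

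\subsubsection{Topological Slow Entropy}

Fix a metric $\rho$ on the one-point compactification $\bar\cH\cup\{\infty\}$. Any two such metrics are uniformly equivalent, so the choice does not affect the results. For either kind of flow, the Bowen distance is
\[
\rho_T(M,M')=\sup_{0\le t\le T}\rho(\varphi_tM,\varphi_tM').
\]
For $K\subset\cH$, let $\Sep_K(\eps,T)$ be the largest number of surfaces in $K$ whose orbits are defined on $[0,T]$ and whose mutual Bowen distances exceed $\eps$. The topological entropy is the exponential growth rate of this number in $T$, in the limit $\eps\to0$.

\begin{definition}
The \emph{topological slow entropy} of $\varphi$, in the polynomial scale, is
\[
h^{\rm pol}_{\rm top}(\varphi)=\sup_{K\text{ compact}}\ \sup_{\eps>0}\ \limsup_{T\to\infty}\frac{\log\Sep_K(\eps,T)}{\log T}.
\]
\end{definition}

For $F\subset Z$ we define $\Sep_K(\eps,F)$ in the same way, using $\sup_{z\in F}\rho(\Rel_zM,\Rel_zM')$ and the surfaces on which all of these maps are defined.

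\subsubsection{Metric Slow Entropy}

An \emph{invariant measure} is a $\varphi$-invariant Borel probability measure $\nu$ on the set of surfaces in $\cH$ whose orbits are defined for all time. Let $\cP$ be a finite measurable partition. The Hamming distance between two surfaces is the proportion of $t\in[0,T]$ for which their images under $\varphi_t$ lie in different atoms. Let $\Cov(\cP,\delta,T)$ be the least number of Hamming balls of radius $\delta$ which cover a set of measure greater than $1-\delta$.

\begin{definition}
The \emph{metric slow entropy} of $\varphi$, in the polynomial scale, is
\[
h^{\rm pol}_\nu(\varphi)=\sup_{\cP}\ \sup_{\delta>0}\ \limsup_{T\to\infty}\frac{\log\Cov(\cP,\delta,T)}{\log T}.
\]
\end{definition}

\subsection{Statement of the Main Theorems}

\begin{theorem}\label{thm:rel}
For every compact $K\subset\cH$ and every $\eps>0$ there is $C$ such that
\[
\Sep_K(\eps,F)\le C\,T^{4g+k-2}
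\]
for all $T\ge1$ and all $F\subset\{z\in Z:|z|\le T\}$. In particular, every real Rel flow has topological slow entropy at most $4g+k-2$.
\end{theorem}

The next theorem answers the question of Chaika and Weiss, whether topological entropy is defined by invariant measures or by separated sets.

\begin{theorem}\label{thm:zero}
Let $\varphi$ be a real Rel flow on $\cH$.
\begin{enumerate}[(i)]
\item Every invariant measure $\nu$ has zero Kolmogorov--Sinai entropy, and $h^{\rm pol}_\nu(\varphi)\le 4g+k-2$.
\item For every $\eps>0$ we have $\Sep_{\cH}(\eps,T)=O(T^{4g+k-1})$. In particular, $\varphi$ has zero topological entropy.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:horo}
The topological slow entropy of the horocycle flow on $\cH$ is $4g+k-2$. More precisely, as $T\to\infty$:
\begin{enumerate}[(i)]
\item $\Sep_K(\eps,T)=O\big(T^{4g+k-2}(\log T)^{2g}\big)$ for every compact $K$ and every $\eps>0$;
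\item $\Sep_K(\eps,T)\ge c\,T^{4g+k-2}$ for some compact $K$ and some $\eps,c>0$.
\end{enumerate}
\end{theorem}

\subsection{An Example}\label{sec:example}

\begin{example}\label{ex:cyl}
Let $g\ge2$. Take horizontal cylinders $\mathcal C_1,\dots,\mathcal C_g$ of circumferences $\ell_i\in[2i,2i+1]$, and a cylinder $\mathcal C_0$ of circumference $\ell_0=\ell_1+\dots+\ell_g$, all of height $1/(2\ell_0)$. Divide the top of $\mathcal C_0$ into consecutive arcs of lengths $\ell_1,\dots,\ell_g$, and glue the $i$th arc to the bottom of $\mathcal C_i$. Glue the bottom of $\mathcal C_0$ to the tops of the $\mathcal C_i$ in the same way. As the circumferences and twists vary, we obtain a compact subset $K$ of $\cH(g-1,g-1)$ which is invariant under real Rel.
\end{example}

\begin{corollary}\label{cor:example}
On the component of $\cH(g-1,g-1)$ which contains Example \ref{ex:cyl}, every nontrivial real Rel flow satisfies $g\le h^{\rm pol}_{\rm top}(\varphi)\le4g$.
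\end{corollary}

We do not determine the exact exponent for real Rel.

\begin{question}
On strata without marked points, does every nontrivial real Rel flow have topological slow entropy $4g+k-2$?
\end{question}

\section{Preliminaries on Strata}\label{sec:prelim}

Throughout, $C$ and $c$ denote positive constants which may change from line to line. They may depend on $\eps$ and on the finitely many charts in use, but not on $T$ or on the surface. Volume on $V$ is normalized by the lattice $V_\Z$.

\subsection{Charts}

A \emph{chart} is a pair $(\tau,B)$. Here $\tau$ is a triangulation of $S$ with vertex set $\Sigma$ and oriented edges, and $B=B'\times B''\subset V\times V$ is a product of compact convex sets with nonempty interior. We require that for each $(a,b)\in B$ the vectors $(a(e),b(e))$ form nondegenerate, positively oriented triangles which glue to a surface $M(a,b)\in\bar\cH$, and that $b(e)>0$ for every edge $e$.

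Every surface lies in the interior of a chart, because it has a triangulation by non-horizontal saddle connections. To see this, take a separatrix in a minimal non-horizontal direction. An initial segment of it crosses all of the finitely many horizontal saddle connections. The first singular point in a sufficiently thin sector around the separatrix then gives a saddle connection which crosses all of them. Complete this saddle connection to a triangulation.

By compactness, the surfaces in a finite family of charts have bounded geometry:
\begin{equation}\label{eq:geom}
\parbox{0.85\textwidth}{edges have length at most $C$, and a horizontal segment of length $\ell$ with no singular point in its interior crosses edges at least $\ell/C-1$ and at most $C(\ell+1)$ times.}
\end{equation}

\begin{lemma}\label{lem:close}
For each $\eps>0$ there are a compact set $K_\eps\subset\bar\cH$, a finite family $\cA$ of charts, a number $\delta_0>0$, and for each $N\in K_\eps$ a triangulation $\tau(N)$ of $N$ coming from a chart in $\cA$, with the following property. Let $N_s$, $0\le s\le1$, be a path of marked surfaces with periods $(a,b)+s(v,v')$. Suppose that, for each of the endpoints $N\in\{N_0,N_1\}$ which lies in $K_\eps$,
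\[
|v(\gamma)|\le\delta_0\quad\text{and}\quad|v'(\gamma)|\le\delta_0\qquad\text{for all edges $\gamma$ of $\tau(N)$}.
\]
Then $\rho(N_0,N_1)\le\eps$.
\end{lemma}

\begin{proof}
Let $K_\eps=\{N:\rho(N,\infty)\ge\eps/2\}$, and cover it by the interiors of finitely many charts. For small $\delta_0$, each $N\in K_\eps$ lies in one of them in such a way that changing the coordinates of the edges by at most $\delta_0$ keeps the periods in $B$ and moves the surface by at most $\eps$. This chart defines $\tau(N)$.

If neither endpoint lies in $K_\eps$, the conclusion follows from the triangle inequality. If an endpoint lies in $K_\eps$, its chart gives a second path through it with the same periods as $N_s$. The period map is a local homeomorphism, so the two paths coincide.
\end{proof}

\subsection{A Model for Real Rel}

By Y. Minsky and B. Weiss \cite{MW2}, collisions are the only obstruction to defining real Rel; see also \cite{BSW}. We need the following elementary quantitative version.

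\begin{lemma}\label{lem:model}
Suppose that $M$ has no horizontal saddle connection of length at most $8T$, and that $|z|\le T$. Then there is a function $h$ on $M$, smooth and locally constant near $\Sigma$, with
\[
|h|\le T,\qquad|\partial_xh|\le1/2,
\]
such that $\Rel_zM$ is defined and is given by the forms $(dx+dh,dy)$ on the same underlying surface. In particular, $M$ and $\Rel_zM$ have the same horizontal leaves, and lengths along them differ by a factor of at most $2$.
\end{lemma}

\begin{proof}
The horizontal segments of length $4T$ which leave $p_j$ to the left and to the right form an embedded star, and these stars are disjoint. For small $\eta$ they have disjoint neighborhoods which are branched covers of the rectangle $\{|x|<4T,\ |y|<\eta\}$. Choose smooth functions $\chi,\psi:\R\to[0,1]$, equal to $1$ near $0$ and supported in $(-4,4)$ and $(-\eta,\eta)$ respectively, with $|\chi'|\le1/2$. Put $h=z_j\chi(x/T)\psi(y)$ on the $j$th neighborhood, and $h=0$ elsewhere.

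For $0\le s\le1$ the closed forms $dx+s\,dh$ and $dy$ are positively independent, and they agree with $dx$ and $dy$ near $\Sigma$. They therefore define a continuous path of marked surfaces in the stratum, with periods $(a+sz,b)$.
\end{proof}

\section{Topological Slow Entropy of Real Rel Flows}\label{sec:rel}

In this section we prove Theorem \ref{thm:rel}. Fix $\eps>0$, the data of Lemma \ref{lem:close}, and a chart $(\tau,B)$. We call $M(a,b)$ \emph{generic} if $b:\Lambda\to\R$ is injective. Generic surfaces are dense. They have no horizontal saddle connections and no closed horizontal leaves.

\subsection{Types and Gaps}

In each triangle of $\tau$, the \emph{long side} joins the lowest vertex to the highest. The \emph{lower} and \emph{upper} sides meet at the \emph{middle vertex}. Parametrize each edge $e$ by the height in $[0,b(e)]$. A horizontal leaf crosses a triangle by joining two points which have the same height above the lowest vertex. This description does not involve $a$, and it makes sense for every $b\in V$ which is positive on all edges.

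A \emph{prong} is a horizontal ray leaving a singular point, to the left or to the right. Exactly one prong begins in each triangle, at its middle vertex. Let $q$ be the number of prongs. Let $P(\zeta,1),P(\zeta,2),\dots$ be the successive points at which the prong $\zeta$ crosses edges, and let $P(\zeta,0)$ be its origin.

\begin{definition}
Let $n\ge1$. Suppose that the points $P(\zeta,i)$, $1\le i\le n$, are $qn$ distinct interior points of edges. We call them the \emph{cut points}. The \emph{$n$-type} of $b$ is the list, for each edge, of the labels $(\zeta,i)$ of the cut points on it, in order of height.
\end{definition}

A generic surface has an $n$-type for every $n$. The following objects depend only on the type. The cut points divide the edges into \emph{gaps}. The segments from $P(\zeta,i)$ to $P(\zeta,i+1)$, for $0\le i<n$, are called \emph{rungs}, and they divide the triangles into \emph{cells}. Each cell has a left side and a right side, and each side is a union of gaps. A side is a single gap unless its interior contains one of the $q$ terminal points $P(\zeta,n)$.

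We attach a class $\lambda_P\in\Lambda$ to each cut point $P$. Define the \emph{level} of $P$ in an adjacent triangle to be $\lambda_P$ if $P$ lies on the long or the lower side, and $\lambda_P$ plus the class of the lower side if $P$ lies on the upper side. The level of the middle vertex is the class of the lower side. The classes $\lambda_P$ are determined recursively along the prongs by the rule that the two ends of each rung have the same level. Then $b(\lambda_P)$ is the height of $P$ on its edge. Give the bottom and top of an edge $e$ the classes $0$ and $e$. For a gap $J$, let $w_J\in\Lambda$ be the class of its top minus the class of its bottom. Thus $b(w_J)$ is the height of $J$, and $e=\sum_{J\subset e}w_J$.

Consider unknowns $\omega_J$ indexed by the gaps. The \emph{cell equations} say that, for each cell, the sum of the $\omega_J$ on its left side equals the sum on its right side.

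\begin{lemma}\label{lem:cone}
Let $\Delta$ be an $n$-type.
\begin{enumerate}[(i)]
\item The set of classes of type $\Delta$ is the convex cone $\{b\in V:b(w_J)>0\text{ for all }J\}$.
\item The map $v\mapsto(v(w_J))_J$ is an isomorphism from $V$ onto the space of solutions of the cell equations. It takes $V_\Z$ onto the integer solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequalities are clearly necessary. If they hold, place each point $P$ at height $b(\lambda_P)$ on its edge. These points are interior and in the prescribed order, and every rung is horizontal. So they are the crossing points of the prongs.

(ii) The classes of the two sides of a cell are differences of the same two levels. Hence $(v(w_J))_J$ is a solution. The map is injective because $e=\sum_{J\subset e}w_J$. Given a solution $\omega$, put $v(e)=\sum_{J\subset e}\omega_J$. Adding the equations of one triangle shows that $v$ is a cocycle, and it is integral if $\omega$ is. Adding the equations of the cells below a rung shows that the sums of $\omega_J$ over the gaps below $P$ on its edge obey the recursion which defines $v(\lambda_P)$. So $\omega_J=v(w_J)$.
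\end{proof}

Although there are about $qn$ gaps, the cell equations have bounded complexity. The first part of the next proof is a form of the three gap theorem for interval exchanges; compare \cite{Ta}.

\begin{lemma}\label{lem:basis}
Let $\Delta$ be the $n$-type of a generic surface of the chart. There are a basis $v_1,\dots,v_d$ of $V_\Z$ and a class $b^*\in V_\Z$ such that, for all $i,j$ and all gaps $J$,
\[
|v_i(w_J)|\le C,\qquad 1\le b^*(w_J)\le C,\qquad|\langle v_i,v_j\rangle|\le C .
\]
Here $C$ depends only on $q$.
\end{lemma}

\begin{proof}
Call a cell \emph{special} if one of its sides has a terminal point in its interior. Each terminal point does this for exactly one cell. So there are at most $q$ special cells, with at most $3q$ gaps on their sides. Every other cell joins one gap to one gap, and its equation is $\omega_J=\omega_{J'}$.

Each gap lies on the left side of one cell and on the right side of one cell. The cells which are not special therefore link the gaps into chains. A closed chain would consist of closed horizontal leaves, so every chain has a special cell at each end. With one unknown for each chain, the system reduces to at most $q$ equations in at most $3q$ unknowns, with coefficients in $\{0,\pm1\}$.

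There are only finitely many such systems. For each of them, fix a basis of the lattice of integer solutions. If it has a positive real solution, fix also a positive integer solution. By Lemma \ref{lem:cone}(ii) these choices give $v_i$ and $b^*$ with the first two bounds.

For the last bound, write $v_i=(v_i+mb^*)-mb^*$, where $m$ is a bounded integer which makes both terms positive on all $w_J$. It is then enough to bound $\langle v,v'\rangle$ for integer classes whose values on all $w_J$ are positive and bounded. Mark $v(w_J)$ points in the lower half of each gap $J$. In each cell, join the points on the left side to those on the right side, in order, by straight segments. This gives an oriented multicurve in $S\setminus\Sigma$ which is Poincar\'e dual to $v$. Do the same for $v'$, using the upper halves. The two multicurves can meet only in special cells, and there they meet a bounded number of times.
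\end{proof}

\begin{corollary}\label{cor:types}
The generic surfaces of the chart have at most $Cn^d$ different $n$-types.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cone}(i) the class $b^*$ has type $\Delta$, so it determines $\Delta$. It is an integer class with $0<b^*(e)\le Cn$ for every edge $e$.
\end{proof}

We attach to $\Delta$ the norm $\|v\|_\Delta=\sum_J|v(w_J)|$ on $V$. It satisfies
\begin{equation}\label{eq:norm}
\sum_e|v(e)|\le\|v\|_\Delta,\qquad\|v_i\|_\Delta\le Cn,\qquad\|b\|_\Delta=\sum_eb(e)\le C\ \text{ for $b\in B''$ of type $\Delta$}.
\end{equation}

\subsection{Edges as Sums of Gaps}

Let $T\ge1$, and put
\[
L=C_1T,\qquad n=\lceil C_2T\rceil .
\]
Here $C_1$ is a large constant depending on $\cA$ and $(\tau,B)$, and $C_2$ is a large constant depending on these and on $C_1$. By \eqref{eq:geom}, on a surface of the chart which has an $n$-type, every prong is longer than $8T$. So Lemma \ref{lem:model} applies to all such surfaces.

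\begin{proposition}\label{prop:edges}
Let $M=M(a,b)$ be generic, of $n$-type $\Delta$. Suppose that $|z|\le T$ and that $N=\Rel_zM$ lies in $K_\eps$. Then the class of each edge $\gamma$ of $\tau(N)$ can be written as
\[
\gamma=\sum_Jm_Jw_J\qquad\text{with rational }0\le m_J\le C .
\]
In particular, $|v(\gamma)|\le C\|v\|_\Delta$ for all $v\in V$.
\end{proposition}

\begin{proof}
We regard $M$ and $N$ as two structures on one surface, as in Lemma \ref{lem:model}. Cut $\gamma$ at the points where it meets the initial segments of $N$-length $L$ of the prongs. Let $G$ be one of the resulting open pieces, and let $|G|$ be its height. Moving $G$ along the leaves through a signed $N$-distance $s\in[-L,L]$ meets no singular point. It sweeps out an immersed strip $\Pi_G=G\times[-L,L]$.

Let $x$ be the primitive on $\Pi_G$ of the form $dx$ of $M$ which vanishes at the midpoint of $G$. Then $x+h$ is a horizontal coordinate for $N$. Since $|h|\le T$ and $\gamma$ has bounded $N$-length, we have $|x-s|\le2T+C\le L/2$. So $\Pi_G$ contains the $M$-rectangle $\{|x|\le L/2\}$, of full height $|G|$.

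Consider the points with $|x|\le L/4$ at which the middle leaf of this rectangle crosses edges of $\tau$. By \eqref{eq:geom}, their number $n_G$ is at least $cL$. The edge through such a point cannot end inside the rectangle, and its length is less than $L/4$. So it crosses the rectangle from bottom to top. This gives $n_G$ disjoint arcs in $\Pi_G$, each of height $|G|$, which we call \emph{crossbars}.

By the choice of $G$, the top and the bottom of the closed strip each contain a singular point. Hence an endpoint of a crossbar is either singular, or lies on a prong within $N$-distance $2L$ of its origin. In the second case the $M$-distance is at most $4L$, so the endpoint is a cut point by \eqref{eq:geom} and the choice of $C_2$. Every crossbar is therefore, up to finitely many points, a union of gaps. Put
\[
m_J=\sum_G\frac{\#\{\text{crossbars of }\Pi_G\text{ which cover }J\}}{n_G}.
\]
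Then $\sum_Jm_J\,b(w_J)=\sum_G|G|=b(\gamma)$. Since $b$ is injective on $\Lambda\otimes\mathbb Q$, we get $\gamma=\sum_Jm_Jw_J$.

It remains to bound $m_J$. Fix a point $y\in J$. Each crossbar which covers $J$ gives a different point of $\gamma\times[-L,L]$ which is mapped to $y$. So it gives a different crossing of $\gamma$ by the leaf through $y$, within $N$-distance $L$ of $y$. By \eqref{eq:geom}, applied to $N$, there are at most $CL$ such crossings. Since $n_G\ge cL$, we get $m_J\le C$.
\end{proof}

\subsection{Convex Sets Inside Bowen Balls}

In the rest of this section we write $\rho_T(M,M')=\sup_{|z|\le T}\rho(\Rel_zM,\Rel_zM')$. For $1\le j<k$, let $z^{(j)}\in Z$ have $j$th coordinate $1$ and all other coordinates $0$. For a generic surface $M=M(a,b)$ of $n$-type $\Delta$, let $Q(M)\subset V$ be the convex hull of the vectors
\[
\pm v_i/T\quad(1\le i\le d),\qquad\pm z^{(j)}\quad(1\le j<k),\qquad\pm a/T,\qquad\pm b .
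\]
By \eqref{eq:norm}, all the sets $Q(M)$ lie in a fixed bounded subset of $V$.

\begin{lemma}\label{lem:volume}
We have $\vol Q(M)\ge c\,T^{-(2g-1)}$.
\end{lemma}

\begin{proof}
After renumbering, $v_1,\dots,v_{2g}$ and the $z^{(j)}$ form a basis of $V$. They are integer vectors, so their determinant is at least $1$ in absolute value. Modulo $Z$, write $a=\sum_{i\le2g}\alpha_iv_i$ and $b=\sum_{i\le2g}\beta_iv_i$. The area of $M$ is
\[
\langle a,b\rangle=\sum_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)\langle v_i,v_j\rangle ,
\]
and it is bounded below. By Lemma \ref{lem:basis}, $|\alpha_i\beta_j-\alpha_j\beta_i|\ge c$ for some $i<j$. Replace $v_i$ and $v_j$ in the basis by $a/T$ and $b$, and divide the other $2g-2$ vectors $v_l$ by $T$. We obtain $d$ vectors of $Q(M)$ whose determinant is at least $c\,T^{-(2g-1)}$ in absolute value.
\end{proof}

\begin{proposition}\label{prop:bowen}
There is $\delta>0$, independent of $T$, with the following property. If $M=M(a,b)$ and $M'=M(a',b')$ are generic surfaces of the chart with the same $n$-type $\Delta$, and
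\[
a'-a\in\delta\,Q(M),\qquad\|b'-b\|_\Delta\le\delta ,
\]
then $\rho_T(M,M')\le\eps$.
\end{proposition}

\begin{proof}
Join $M$ to $M'$ by the segment $M_s$ in $B$. By Lemma \ref{lem:cone}(i), every $M_s$ has type $\Delta$. So for $|z|\le T$ the surfaces $N_s=\Rel_zM_s$ are all defined. They form a path of marked surfaces with periods $(a+z,b)+s(a'-a,b'-b)$.

We check the hypothesis of Lemma \ref{lem:close}. Let $N$ be an endpoint of this path which lies in $K_\eps$, and let $\gamma$ be an edge of $\tau(N)$. Proposition \ref{prop:edges}, applied to $M$ or to $M'$, together with \eqref{eq:norm}, gives
\[
|(b'-b)(\gamma)|\le C\delta,\qquad|v_i(\gamma)|\le CT,\qquad|b(\gamma)|\le C .
\]
Also $|z^{(j)}(\gamma)|\le1$ and $|z(\gamma)|\le 2T$, because $\gamma$ is a single path. Hence
\begin{equation}\label{eq:horizontal}
|(a'-a)(\gamma)|\le\delta\,\big(C+|a(\gamma)|/T\big).
\end{equation}
The edge $\gamma$ has bounded length on $N$. If $N=N_0$, this gives $|a(\gamma)|\le CT$. If $N=N_1$, it gives $|a'(\gamma)|\le CT$, and then \eqref{eq:horizontal} again gives $|a(\gamma)|\le CT$ provided that $\delta\le1/2$. In both cases $|(a'-a)(\gamma)|\le C\delta$. It remains to choose $\delta$ with $C\delta\le\delta_0$.
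\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
Let $E\subset K$ be a finite set which is $2\eps$-separated with respect to $F$. The separation is witnessed by finitely many $z\in F$, so it persists under small perturbations. We may therefore assume that the surfaces in $E$ are generic. By covering a neighborhood of $K$ with finitely many charts, we may also assume that $E$ lies in one chart $(\tau,B)$, at a fixed positive distance from the boundary of $B$. Take $\delta$ as in Proposition \ref{prop:bowen}, and small enough that $a+\delta Q(M)\subset B'$ for all $M=M(a,b)\in E$.

Sort $E$ by $n$-type. By Corollary \ref{cor:types} there are at most $CT^d$ types. For one type $\Delta$, the classes $b$ lie in a ball of radius $C$ for $\|\cdot\|_\Delta$, by \eqref{eq:norm}. In any $d$-dimensional normed space, such a ball is covered by $(C/\delta)^d$ sets of diameter at most $\delta$. So $E$ splits into at most $CT^d$ groups, in each of which the type is constant and the classes $b$ are within $\delta$ of each other.

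Fix a group, and let $b_0$ be one of its classes $b$. Let $M=M(a,b)$ belong to the group, and let $a'\in a+\delta Q(M)$. The surface $M(a',b_0)$ is generic, and by Proposition \ref{prop:bowen} its Bowen distance from $M$ is at most $\eps$. As $M$ ranges over the group, the sets $a+\delta Q(M)$ are therefore disjoint subsets of $B'$. By Lemma \ref{lem:volume} the group has at most $CT^{2g-1}$ members. Hence
\[
|E|\le C\,T^{d+2g-1}=C\,T^{4g+k-2}.\qedhere
\]
\end{proof}

\section{Vanishing of Entropy}\label{sec:zero}

The passage from separated sets to Hamming balls is the usual one \cite{KT}. We include it because the flow is only partially defined.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
(i) Fix a finite partition $\cP$ and $0<\delta<1$. Choose compact subsets of the atoms whose union $K$ has $\nu(K)>1-\delta^2/6$. Let $\eps$ be smaller than the distance between any two of these subsets. Call $M\in K$ \emph{good} if its orbit is defined for all time and spends a proportion at most $\delta/3$ of $[0,T]$ outside $K$. By Markov's inequality, the good surfaces have measure greater than $1-\delta$.

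If two good surfaces have Bowen distance at most $\eps$, their orbits lie in the same atom whenever both are in $K$. So their Hamming distance is less than $\delta$. Taking a maximal $\eps$-separated set of good surfaces, we get
\[
\Cov(\cP,\delta,T)\le\Sep_K(\eps,T)\le C\,T^{4g+k-2}.
\]

The same argument, with integer times, applies to each ergodic component of $\nu$ for the map $\varphi_1$. If such a component had positive entropy with respect to $\cP$, the Shannon--McMillan--Breiman theorem would force $\Cov(\cP,\delta,T)$ to grow exponentially for small $\delta$. So all the components, and hence $\nu$, have zero entropy.

(ii) Let $K=\{M\in\cH:\rho(M,\infty)\ge\eps/2\}$. Choose $t_0>0$ such that $\varphi_t$ is defined on $K$ for $|t|\le t_0$. Then $K'=\bigcup_{|t|\le t_0}\varphi_tK$ is compact. Let $E\subset\cH$ be $\eps$-separated. At most one of its orbits avoids $K$ during $[0,T]$. Sort the others by the first interval $[jt_0,(j+1)t_0)$ during which they meet $K$. Two orbits with the same $j$ are within $\eps$ of each other before time $jt_0$. So $\varphi_{jt_0}$ maps each class to a subset of $K'$ which is $\eps$-separated over the remaining time. There are $O(T)$ classes, and Theorem \ref{thm:rel} applies to each of them.
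\end{proof}

\section{Slow Entropy of the Horocycle Flow}\label{sec:horo}

In this section $\rho_T$ is the Bowen distance of the horocycle flow, and $T$ is large. We put
\[
R=\sqrt T,\qquad D=\begin{pmatrix}R&0\\0&R^{-1}\end{pmatrix},\qquad\text{so that}\qquad u_tD=D\,u_{t/T}.
\]

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:horo}(i)]
Take the data of Lemma \ref{lem:close}. It is enough to bound a $2\eps$-separated set $E\subset\cH$ which lies in one chart $(\tau,B)$, at a fixed positive distance from the boundary of $B$. Add this chart to $\cA$.

Let $M=M(a,b)\in E$ and $X=D^{-1}M$. All saddle connections of $X$ have length at least $4r$, where $r=c/R$. So the discs of radius $r$ around the singular points are disjoint embedded cones. Let $\chi_j$ be a cutoff function, equal to $1$ within distance $r/4$ of $p_j$ and to $0$ beyond distance $r/2$, with $|d\chi_j|\le C/r$.

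Let $\omega$ be a real harmonic one-form on $X$ with $\|\omega\|_{L^2}\le1$. On the $j$th disc write $\omega=df_j$ with $f_j(p_j)=0$. By conformal invariance, $|f_j|\le C$ on the support of $\chi_j$. By the mean value inequality, $|\omega|\le C/r$ at distance at least $r/4$ from $\Sigma$. The closed form $\tilde\omega=\omega-\sum_jd(\chi_jf_j)$ has the same class $[\omega]\in V$ as $\omega$. It vanishes within distance $r/4$ of $\Sigma$, and it satisfies $\|\tilde\omega\|_{L^2}\le C$ and $|\tilde\omega|\le CR$. Put
\[
Q=\Big\{\frac{[\omega]}{T\sqrt{\log T}}+z\ :\ \omega\text{ harmonic},\ \|\omega\|_{L^2}\le1,\ z\in Z,\ |z|\le\frac1R\Big\}.
\]
The Hodge inner product is compatible with the unimodular cup product, so the volume of its unit ball depends only on $g$. Hence
\begin{equation}\label{eq:volQ}
(\vol Q)^2\ge c\,T^{-4g-(k-1)}(\log T)^{-2g}.
\end{equation}

Each $v\in Q$ is represented by the form $\alpha_v=\tilde\omega/(T\sqrt{\log T})+\sum_jz_j\,d\chi_j$, which vanishes near $\Sigma$ and has $|\alpha_v|\le C$. Let $v,v'\in Q$, and let $\delta$ be a small constant. For $0\le s\le1$, the forms $(dx+s\delta\alpha_v,\ dy+s\delta\alpha_{v'})$ define a surface $X_s$, and the identity map $X\to X_s$ is $2$-bi-Lipschitz.

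Suppose that $0\le t\le T$ and that $N=u_tDX_s=Du_{t/T}X_s$ lies in a chart of $\cA$. The identity map $X\to N$ is $CR$-bi-Lipschitz and has bounded Jacobian. So on $N$ the form $\tilde\omega$ has $L^2$ norm at most $CR$, and it vanishes within distance $c/T$ of $\Sigma$. Let $\gamma$ be an edge of the triangulation of $N$. Replace $\gamma$ by a path of two segments through a point of an adjacent triangle, and average this point over a disc of fixed radius. By the Cauchy--Schwarz inequality,
\[
\Big|\int_\gamma\tilde\omega\Big|\le C\int_N\frac{|\tilde\omega|}{\operatorname{dist}(\cdot,\Sigma)}\le CR\sqrt{\log T}.
\]
Therefore $|v(\gamma)|,|v'(\gamma)|\le C/R$. The periods of the path $s\mapsto u_tDX_s$ have derivative $\delta Du_{t/T}(v,v')$, whose value on $\gamma$ has size at most $C\delta$. For small $\delta$, Lemma \ref{lem:close} gives $\rho_T(M,DX_1)\le\eps$. The case $t=s=0$ of the estimate shows that the path $DX_s$ stays in the chart $(\tau,B)$.

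It follows that, as $M$ ranges over $E$, the sets $(a,b)+\delta D(Q\times Q)$ are disjoint subsets of $B$. The forms $dx$ and $dy$ of $X$ have Hodge norm $1$, and the images of $v$ and $v'$ in $H^1(S;\R)$ have Hodge norm at most $1/T$. So these sets lie in the part of $B$ where the area is within $C/T$ of $1$. That part has volume at most $C/T$. Since $D$ preserves volume, \eqref{eq:volQ} gives $|E|\le CT^{4g+k-2}(\log T)^{2g}$.
\end{proof}

\subsection{Directions and Twists of Cylinders}

Let $\mu$ be the Masur--Veech probability measure on $\cH$. We use the following known facts, in which $\sys$ denotes the length of a shortest saddle connection.
\begin{enumerate}[({F}1)]
\item The diagonal flow is ergodic for $\mu$, and the horizontal flow of almost every surface is uniquely ergodic \cite{Ma,V1}.
\item The number of cylinders of circumference less than a given bound is a $\mu$-integrable function \cite{V2,EM}.
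\item The component $\cH$ contains a surface which consists of a single horizontal cylinder \cite{KZ}. Marked points can be moved onto the boundary of this cylinder.
\item There is $\eta_0>0$ such that, if $\sys(u_tN)<\eta_0$ for all $t$ in a compact interval, then some saddle connection has length at most $1$ throughout the interval. This is a special case of the nondivergence theorem \cite[Theorem 6.3]{MW1}.
\end{enumerate}

For a class $\gamma$ on a surface $X$ with periods $(a,b)$ and $b(\gamma)\neq0$, put $\sigma_\gamma(X)=-a(\gamma)/b(\gamma)$. Then
\begin{equation}\label{eq:window}
\text{at time }t=T\sigma_\gamma(X)+Rr,\text{ the holonomy of $\gamma$ on $u_tDX$ is }b(\gamma)\,(r,1/R).
\end{equation}
We will show that the orbit of $DX$ determines $\sigma_\gamma(X)$ up to $O(1/R)$ when $\gamma$ is a saddle connection, and typically up to $O(1/T)$ when $\gamma$ is the core of a cylinder. The first lemma shows that there are enough cylinders.

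\begin{lemma}\label{lem:rank}
Almost every $X\in\cH$ has $4g-1$ cylinders such that the functions $\sigma_\gamma$ of their cores have linearly independent differentials on $T_X\cH$.
\end{lemma}

\begin{proof}
On the surface given by (F3), each horizontal saddle connection appears once on the top and once on the bottom of the cylinder. Joining the two copies of its midpoint gives the core of another cylinder. The horizontal saddle connections and one transverse saddle connection form a basis of $\Lambda$. The new cores and the horizontal core pair with this basis by an invertible triangular matrix, so they span $H_1(S;\R)$. Cylinders persist under perturbation. Hence there is an open set $O\subset\cH$ of surfaces with $2g$ cylinders whose cores form a basis of $H_1(S;\R)$, have a fixed intersection matrix, have bounded lengths, and have horizontal components bounded away from $0$.

By (F1), for almost every $X$ there is a sequence $\ell\to\infty$ such that $\operatorname{diag}(\ell^{-1},\ell)X\in O$. So $X$ has cores $\gamma_1^\ell,\dots,\gamma_{2g}^\ell$ with the same intersection matrix, and with $c\ell\le|a(\gamma_i^\ell)|\le C\ell$ and $|b(\gamma_i^\ell)|\le C/\ell$. We may also assume that $b$ is injective on $\Lambda$.

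Suppose that $(v,v')\in H^1(S;\R)^2$ lies in the kernel of $d\sigma_\gamma$ for every core $\gamma$, that is,
\[
v'(\gamma)\,a(\gamma)=v(\gamma)\,b(\gamma).
\]
The closed geodesics $\gamma_i^\ell$ become long and nearly horizontal, so they equidistribute, by unique ergodicity. Hence $v(\gamma_i^\ell)/a(\gamma_i^\ell)$ has a limit $\kappa$ which does not depend on $i$. After subtracting $\kappa(a,b)$ from $(v,v')$, we may assume that $\kappa=0$. Then $v'(\gamma_i^\ell)=o(1/\ell)$. For a fixed $w\in H^1(S;\R)$ we have $w(\gamma_j^\ell)=O(\ell)$, and $\langle v',w\rangle$ is a fixed linear combination of the products $v'(\gamma_i^\ell)w(\gamma_j^\ell)$. So $v'=0$. Then $v$ vanishes on every core, and $v=0$.

Thus the common kernel in $H^1(S;\R)^2$ is the line through $(a,b)$, and the differentials span a space of dimension $4g-1$. They vanish on the scaling direction, which is transverse to $\cH$. So their restrictions to $T_X\cH$ span a space of the same dimension.
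\end{proof}

Call a surface \emph{free} if linearly independent elements of $\Lambda$ have linearly independent holonomy vectors, for every pair of such elements. The free surfaces form an $\SL(2,\R)$-invariant set of full measure.

Saddle connections and cores have primitive classes in $\Lambda$. So on a free surface each side of a cylinder is a single saddle connection. If $\xi$ is the holonomy of the oriented core, the saddle connections which cross the cylinder have holonomies in $\pm\eta+\Z\xi$, where $\xi\wedge\eta$ is the area $A$ of the cylinder. Moreover, the pair $(\xi,A)$ determines the cylinder. Otherwise crossing saddle connections of two disjoint parallel cylinders would differ in homology by a multiple of the core. This is impossible, since only one of them meets the core of the first cylinder.

Let $Y\subset\cH\times(\R^2\setminus\{0\})\times\R$ be the set of triples $(N,\xi,A)$ such that $N$ is free and has a cylinder with these data. The lattice $\cL=\Z\xi+\Z\eta$ is a Borel, $\SL(2,\R)$-equivariant function on $Y$. Where $\xi_1\ne0$, define the \emph{twist} by
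\[
\Theta=\eta_1/\xi_1\in\R/\Z .
\]
Let $\hat\mu$ be the measure on $Y$ obtained by integrating, against $\mu$, the counting measure on cylinders. It is $\SL(2,\R)$-invariant. By (F2), it is finite on sets where $\xi$ is bounded.

We will compare twists along two orbits with the next lemma. As in \cite{KVW}, the tool is the Remez inequality: for a polynomial $P$ of degree at most $m$ and a measurable subset $\omega$ of an interval $I$, we have $\sup_I|P|\le(4|I|/|\omega|)^m\sup_\omega|P|$.

\begin{lemma}\label{lem:remez}
Let $f:[1,2]\to\R$ be a $C^1$ function with $f'=P/p$, where $P$ is a polynomial of degree at most $2$ and $1/4\le p\le25$. If $f$ is within $\theta=10^{-7}$ of an integer on a set of measure at least $1/2$, then $\sup_{[1,2]}|P|\le1$.
\end{lemma}

\begin{proof}
Suppose that $H=\sup|P|>1$. By the Remez inequality, the set $\{|P|<H/400\}$ has measure at most $1/5$. Its complement consists of at most three intervals. On each of them $f$ is monotone and $10^{-4}H\le|f'|\le4H$. The image of such an interval meets at most $4H+2\le6H$ of the intervals $[j-\theta,j+\theta]$, $j\in\Z$, and each of these has a preimage of length at most $2\cdot10^4\theta/H$. So $f$ is within $\theta$ of an integer on a set of measure at most $1/5+36\cdot10^4\theta<1/2$.
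\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:horo}(ii)]
Choose a free surface $X_0$, with $b$ injective on $\Lambda$, which satisfies Lemma \ref{lem:rank} and is not an orbifold point. Let $\gamma_1,\dots,\gamma_{4g-1}$ be the cores given by that lemma, and let $\tau$ be a triangulation of $X_0$. After applying an upper triangular matrix, we may assume that $\sigma_\gamma(X_0)\in(0,1)$ for these cores and for the edges of $\tau$. Let $W\subset\cH$ be a small coordinate ball around $X_0$, on which all of these properties of the cores and edges persist. For large $T$, all the times used below lie in $[0,T]$.

\medskip\noindent\emph{Step 1. If $W$ and $\eps$ are small, then $X,X'\in W$ and $\rho_T(DX,DX')\le2\eps$ imply $|X-X'|\le C/R$.}

Let $\gamma$ be an edge of $\tau$ and put $\sigma=\sigma_\gamma(X)$. By \eqref{eq:window} there is a constant $r_0>0$ such that $\sys(u_tDX)<\eta_0/2$ for $|t-T\sigma|\le r_0R$. The function $\sys$ extends continuously to $\cH\cup\{\infty\}$. So for small $\eps$ we have $\sys(u_tDX')<\eta_0$ on the same interval. Let $(a',b')$ be the periods of $X'$. By (F4), $X'$ has a saddle connection $\gamma'$ with
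\[
\big|R\,(a'(\gamma')+\sigma b'(\gamma'))+r\,b'(\gamma')\big|\le1\qquad\text{for all }|r|\le r_0 .
\]
Hence $|b'(\gamma')|\le1/r_0$ and $|a'(\gamma')+\sigma b'(\gamma')|\le1/R$.

In particular $\gamma'$ has bounded length, so its class lies in a fixed finite subset of $\Lambda\setminus\{0\}$. Since $X_0$ is free, the second inequality forces this class to be proportional to $\gamma$ once $W$ is small and $T$ is large. So $|\sigma_\gamma(X)-\sigma_\gamma(X')|\le C/R$.

A deformation which preserves the directions of all the edges to first order rescales each triangle, and hence rescales the whole surface. So the functions $\sigma_\gamma$ of the edges define an immersion of $W$. This proves the claim. We now fix $W$.

\medskip\noindent\emph{Step 2. Choice of good surfaces.}

For a free surface $X\in W$ and $r\in[1/2,3]$, let $y_i(X,r)\in Y$ be the triple given by the $i$th cylinder on $u_tDX$, where $t=T\sigma_{\gamma_i}(X)+Rr$. We claim that for every $\beta>0$ there is a compact set $Y_1\subset Y$, on which $\cL$ is continuous, such that
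\begin{equation}\label{eq:good}
\mu\{X\in W:y_i(X,r)\notin Y_1\}\le\beta\qquad\text{for all }i,\ r\text{ and }T .
\end{equation}

Let $\xi$ be the holonomy of $\gamma_i$ on $X$. For fixed $r$ and $T$, the matrix $u_tD$ depends only on $\xi$. By \eqref{eq:window}, both $\xi$ and $u_tD\xi$ lie in a fixed compact set $\Omega\subset\R^2\setminus\{0\}$. So we can write $u_tD=g_1(\xi)g_0(\xi)$, where $g_1(\xi)$ lies in a fixed compact set $\mathcal G\subset\SL(2,\R)$ and $g_0(\xi)$ fixes $\xi$. The conditional measure of $\hat\mu$ on the fiber over $\xi$ is invariant under the stabilizer of $\xi$. Hence applying $g_0(\xi)$ on each fiber preserves $\hat\mu$.

By Lusin's theorem there is a compact set $Y_0\subset Y$, on which $\cL$ is continuous, with $\hat\mu(\{\xi\in\Omega\}\setminus Y_0)\le\beta$. The $i$th cylinder maps $\mu|_W$ to a measure which is at most $\hat\mu$. So \eqref{eq:good} holds for $Y_1=\mathcal GY_0$. By equivariance the graph of $\cL$ over $Y_1$ is compact, so $\cL$ is continuous on $Y_1$. This proves the claim.

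Choose a compact set $K\subset\cH$ with $\mu(\cH\setminus K)<\mu(W)/4$. Let $W_T$ be the set of free $X\in W$ such that $DX\in K$ and, for each $i$, the set $\{r\in[1/2,3]:y_i(X,r)\notin Y_1\}$ has measure at most $1/4$. For a small fixed $\beta$, Fubini's theorem and Markov's inequality give $\mu(W_T)\ge\mu(W)/2$. Note that $Y_1$ does not depend on $\eps$.

\medskip\noindent\emph{Step 3. Let $\eps$ be small. If $X,X'\in W_T$ satisfy $\rho_T(DX,DX')\le2\eps$ and $|X-X'|\le\eps/R$, then $|\sigma_{\gamma_i}(X)-\sigma_{\gamma_i}(X')|\le C/T$ for all $i$.}

Put $e=R\,(\sigma_{\gamma_i}(X)-\sigma_{\gamma_i}(X'))$. Then $e=O(\eps)$, so we may assume that $|e|\le1/2$. The triples $y_i(X,r)$ and $y_i(X',r+e)$ correspond to the same time $t$. Their surfaces, core holonomies and areas differ by $O(\eps)$, with implied constants independent of $\eps$. For a set of $r\in[1,2]$ of measure at least $1/2$, both triples lie in $Y_1$. The twist is uniformly continuous on the part of $Y_1$ where $\xi_1$ is bounded away from $0$. So for small $\eps$ the two twists differ by at most $10^{-7}$ for these $r$.

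From $A=\xi_1\eta_2-\xi_2\eta_1$ we get $\eta_1/\xi_1=\eta_2/\xi_2-A/(\xi_1\xi_2)$. The first term is constant along the orbit. By \eqref{eq:window}, the twist of $y_i(X,r)$ is therefore a constant minus $Rm/r$, where $m=A/b(\gamma_i)^2\ge c$. Let $m'$ be the corresponding number for $X'$. The difference of the twists is the reduction modulo $1$ of a function $f$ with
\[
f'(r)=\frac{R\,\big(m(r+e)^2-m'r^2\big)}{r^2(r+e)^2}.
\]
By Lemma \ref{lem:remez} the numerator is bounded by $1$ on $[1,2]$. So its linear coefficient $2Rme$ is bounded. This gives $|e|\le C/R$, as claimed.

\medskip\noindent\emph{Step 4. Counting.}

Fix $\eps$ as in Steps 1 and 3. We have $\dim\cH=(4g-1)+(2k-2)$, and the $4g-1$ functions $\sigma_{\gamma_i}$ are part of a coordinate system on $W$. Consider the set of $X\in W_T$ for which $DX$ lies in a given Bowen ball of radius $\eps$. By Step 1 it is a union of a bounded number of sets of diameter at most $\eps/R$. By Step 3 each of these has measure at most
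\[
C\,T^{-(4g-1)}R^{-(2k-2)}=C\,T^{-(4g+k-2)}.
\]
The Bowen balls around a maximal $\eps$-separated subset of $K$ cover $DW_T$, and $\mu(W_T)\ge\mu(W)/2$. Hence $\Sep_K(\eps,T)\ge c\,T^{4g+k-2}$.
\end{proof}

\section{Calculation for Example \ref{ex:cyl}}\label{sec:computation}

\begin{proof}[Proof of Corollary \ref{cor:example}]
The upper bound is Theorem \ref{thm:rel} with $k=2$. For the lower bound, rescale time so that $z_2-z_1=\pm1$. For $1\le i\le g$, the bottom of $\mathcal C_i$ contains only $p_1$ and its top contains only $p_2$. Let $\theta_i\in\R/\Z$ be the horizontal displacement from $p_1$ to $p_2$ across $\mathcal C_i$, divided by $\ell_i$. The cylinders are distinguished by their circumferences, so $\theta_i$ is a well-defined continuous function on the compact set $K$.

The flow fixes $\ell_i$ and sends $\theta_i$ to $\theta_i\pm t/\ell_i$. For each vector $(\ell_1,\dots,\ell_g)$ with all $T/\ell_i\in\Z$, take one surface with $\theta_1=\dots=\theta_g=0$. For large $T$ there are at least $cT^g$ of them. For any two, the values of some $\theta_i$ differ by $1/2$ at some time $t\le T/2$. By uniform continuity they form an $\eps$-separated set, with $\eps$ independent of $T$.
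\end{proof}

\end{document}
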